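# A one-page proof of the Xie–Jin–Xu contraction theorem, with the sharp entropy constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie, Jin and Xu gave a general theorem on posterior contraction in the integrated $L_2$ distance for random-design Gaussian regression, without assuming that the regression functions are uniformly bounded. We give a self-contained proof of about one page. It uses a Gaussian integral, the bound $e^w\le 1+w+w^2$ for $|w|\le1$, and the inequalities of Markov, Chebyshev and Jensen. The original proof tacitly requires the constant in the entropy condition to be small. Our proof covers every value of this constant for which the theorem is true, and we give a counterexample for all other values.

## 1. The theorem

### Setting

We observe $\mathcal D_n=(x_i,y_i)_{i\le n}$, where
$$y_i=f_0(x_i)+e_i .$$
The $x_i$ are i.i.d. uniform on $[0,1]^p$. The $e_i$ are i.i.d. $N(0,\sigma^2)$ and independent of the $x_i$, and $\sigma$ is known. We write $\mathbb P,\mathbb E$ for probability and expectation under this law. The norm and inner product of $L_2([0,1]^p)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The prior $\Pi$ on $f$ may depend on $n$, and $(f,x)\mapsto f(x)$ is jointly measurable.

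Fix $\xi\in(0,1)$ and positive constants $c,D,\eta,\eta',\delta,\omega$. Let real sequences $\epsilon_n,\tau_n$ and positive integers $m_n,k_n$ satisfy
$$0<\tau_n\le\epsilon_n,\qquad n\tau_n^2\to\infty,\qquad m_n\tau_n^2\to0,\qquad k_n\tau_n^2=O(1).\tag{1}$$
For measurable sets of functions $\mathcal F_n$, the sieves, define
$$S_{nj}=\{f\in\mathcal F_n:\ j\epsilon_n<\|f-f_0\|\le (j+1)\epsilon_n\},$$
$$B_n=\{f:\ \|f-f_0\|<\tau_n,\ \ \|f-f_0\|_\infty^2\le\eta'(k_n\|f-f_0\|^2+\omega^2)\}.$$
As in [11], $N_{nj}$ is the least number of $L_2$ balls of radius $\xi j\epsilon_n$, with centres in the shell $S_{nj}$, that cover $S_{nj}$. The hypotheses, for large $n$, are
$$\|f-f_0\|_\infty^2\le\eta\,(m_n\|f-f_0\|^2+\delta^2)\quad\text{for all }f\in\mathcal F_n,\tag{2}$$
$$\sum_{j\ge M_0}N_{nj}\,e^{-cnj^2\epsilon_n^2}\to0\quad\text{for some integer }M_0\ge1,\tag{3}$$
$$\Pi(\mathcal F_n^{\,\mathsf c})=O\big(e^{-(2D+1/\sigma^2)n\tau_n^2}\big),\tag{4}$$
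$$\Pi(B_n)\ge e^{-Dn\tau_n^2}.\tag{5}$$

Put
$$\rho=1-\xi^2/2,\qquad c_*=\frac{\rho^2}{2\sigma^2}.$$

**Theorem 1.** *If (1)–(5) hold and $c<c_*$, then for every sufficiently large constant $M$,*
$$\mathbb E\,\Pi\big(\|f-f_0\|>M\epsilon_n\mid\mathcal D_n\big)\to0 .$$

**Theorem 2.** *Let $c\ge c_*$ and $D>0$. There is an example satisfying (1)–(5), with $f_0=0$, with $\epsilon_n=\tau_n\to0$, and with a fixed prior on uniformly bounded functions, such that for every $M$,*
$$\limsup_{n\to\infty}\ \mathbb E\,\Pi\big(\|f-f_0\|>M\epsilon_n\mid\mathcal D_n\big)=1 .$$

### Relation to the original statement

Theorem 1 is the Generic Contraction Theorem of Xie, Jin and Xu [11, Theorem 2.1], with their $\underline\epsilon_n$ written as $\tau_n$. Our numbering and comments refer to the arXiv version. They assume $\epsilon_n\to0$ and $m_n\epsilon_n^2\to0$, where we need only $m_n\tau_n^2\to0$.

Their printed statement takes $c=D$ and puts no upper bound on $D$. Their proof, however, uses (3) to conclude that $\sum_jN_{nj}e^{-Cnj^2\epsilon_n^2}\to0$, where $C$ is the constant in their testing lemma. That lemma is proved with $\xi=1/(4\sqrt2)$ and a constant $C\le1/(256\sigma^2)$. Their argument therefore needs (3) with some $c\le1/(256\sigma^2)$.

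For the same $\xi$, Theorem 1 allows every $c<c_*\approx0.4845/\sigma^2$, with $D$ arbitrary. Taking $c=D$ in Theorems 1 and 2 shows that **the printed statement is true exactly when $D<c_*$**. Thus Theorem 1 contains everything the original proof establishes, and its one explicit restriction cannot be removed.

### Earlier arguments

The only previous proof of this theorem that I know is the one in [11], which follows the scheme of Ghosal, Ghosh and van der Vaart [5]. It builds a local test whose threshold involves the empirical norm. It then conditions on the design and splits according to two comparisons of norms, each controlled by Bernstein's inequality. A further lemma combines the local tests. The lower bound on the posterior denominator needs another conditioning argument and a third use of Bernstein's inequality.

There are several related methods.

* On uniformly bounded classes, the Hellinger and $L_2$ distances are equivalent [2]. One can then use the Le Cam–Birgé tests as in [5], or the martingale method of [10]. This does not directly give Theorem 1. The Hellinger distance is bounded, so the standard error exponents are $O(n)$, whereas (3) allows $\log N_{nj}$ of order $nj^2\epsilon_n^2$ for arbitrarily large $j$.
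* For fixed design and the empirical norm, likelihood ratio tests are classical [3, 6].
* Han [7] derives tests from local bounds on the moment generating function of the log likelihood ratio. The lemma below is in that spirit. The constants in Han's testing lemma depend on those in the local bound, which here deteriorate from shell to shell.
* Rosa [9] obtains integrated $L_2$ rates at lower smoothness for Gaussian process and random series priors. He works under different hypotheses and uses the matrix Bernstein inequality.

### What is new

The contributions are the short proof and the exact constant $c_*$.

The simplification comes from using two different powers of the likelihood ratio. At the net points we use the first power. Its mean is $1$ whatever the supremum norm, so Markov's inequality produces exactly the sum in (3). To pass from a net point to its ball we use a small negative power, chosen separately for each shell. The design and the noise are integrated out in a single computation, so no empirical norms or exceptional sets of designs appear.

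The use of a free exponent is Chernoff's method [4]. Step 3 below is the standard argument of [5, Lemma 8.1], which we prove in full.

## 2. Proof of Theorem 1

Replace $y_i$ by $(y_i-f_0(x_i))/\sigma$ and $f$ by $(f-f_0)/\sigma$. This divides $\epsilon_n,\tau_n,\delta,\omega$ by $\sigma$ and multiplies $c,D$ by $\sigma^2$. We may therefore assume
$$f_0=0,\qquad \sigma=1,\qquad \gamma:=\rho^2/2-c\in(0,1/2).$$
The $y_i$ are now standard normal and independent of the design. The likelihood ratio
$$L_f=\exp\sum_{i=1}^n\Big(y_if(x_i)-\tfrac12f(x_i)^2\Big)$$
has mean $1$. The posterior is $L_f\,\Pi(df)/Z$, where $Z=\int L_f\,\Pi(df)$.

**Lemma.** *If $b\ge1$, $\|f\|_\infty,\|h\|_\infty\le b$ and $0<s\le1/(2b^2)$, then*
$$\mathbb E\big[L_fL_h^{-s}\big]\le\exp\Big\{-ns\big(\langle f,h\rangle-\tfrac12\|h\|^2\big)+5ns^2b^2\|h\|^2\Big\}.$$

*Proof.* Since $\mathbb Ee^{ty_i}=e^{t^2/2}$, the left side equals $(\int e^{w})^n$, where
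$$w=\tfrac12\{(f-sh)^2-f^2+sh^2\}=-s\big(fh-\tfrac12h^2\big)+\tfrac12s^2h^2 .$$
We have $|w|\le2sb|h|\le1$. Hence
$$\int e^w\le1+\int w+\int w^2\le 1-s\big(\langle f,h\rangle-\tfrac12\|h\|^2\big)+5s^2b^2\|h\|^2 .$$
Now use $1+t\le e^t$. ∎

Fix an integer $M\ge M_0$ with
$$\gamma^2M^2\ge80\,(2+\eta\delta^2)(2D+1).\tag{6}$$

**Step 1: the net points.** For $j\ge M$, let $U_j\subset S_{nj}$ be the centres of a minimal cover. Define the event
$$A=\big\{L_{\rho u}\le e^{cnj^2\epsilon_n^2}\ \text{ for all } j\ge M,\ u\in U_j\big\}.$$
By Markov's inequality and (3),
$$\mathbb P(A^{\mathsf c})\le\sum_{j\ge M}N_{nj}e^{-cnj^2\epsilon_n^2}\to0 .$$

**Step 2: the numerator.** Let $f\in S_{nj}$ with $j\ge M$, and write $r=j\epsilon_n$. Choose $u\in U_j$ with $\|f-u\|\le\xi r$, and put $h=\rho u$. Since $\|f\|,\|u\|>r$ and $2-\xi^2=2\rho$,
$$2\langle f,h\rangle-\|h\|^2=\rho\big\{\|f\|^2+(1-\rho)\|u\|^2-\|f-u\|^2\big\}\ge\rho(2-\rho-\xi^2)r^2=\rho^2r^2 .$$
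Also $\|f\|,\|u\|\le2r$. So $\|h\|\le 2r$, and (2) gives $\|f\|_\infty,\|h\|_\infty\le b$, where
$$b^2=1+\eta(4m_nr^2+\delta^2).$$
For any $s>0$ we have $\mathbf 1_A\le(e^{cnr^2}/L_h)^s$. The lemma with $s=\gamma/(40b^2)$ therefore gives
$$\mathbb E[L_f\mathbf 1_A]\le\exp\{-nr^2(\gamma s-20s^2b^2)\}=\exp\Big(-\frac{\gamma^2nr^2}{80\,b^2}\Big).$$

The ratio $r^2/b^2$ increases with $r$, and $r\ge M\tau_n$. By (1), $4\eta m_nM^2\tau_n^2\le1$ for large $n$. Then $r^2/b^2\ge M^2\tau_n^2/(2+\eta\delta^2)$ for all $j\ge M$, and (6) gives
$$\mathbb E[L_f\mathbf 1_A]\le e^{-(2D+1)n\tau_n^2}.$$
For $f\notin\mathcal F_n$ we simply use $\mathbb EL_f=1$. By Fubini's theorem and (4),
$$\mathbb E\Big[\mathbf 1_A\int_{\|f\|>M\epsilon_n}L_f\,\Pi(df)\Big]\le e^{-(2D+1)n\tau_n^2}+\Pi(\mathcal F_n^{\,\mathsf c})=O\big(e^{-(2D+1)n\tau_n^2}\big).\tag{7}$$

**Step 3: the denominator.** Uniformly over $f\in B_n$, we have $\|f\|_\infty=O(1)$ by (1). Therefore
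$$\mathbb E\log L_f=-\tfrac12 n\|f\|^2\ge-\tfrac12n\tau_n^2,\qquad \operatorname{Var}\log L_f\le n\int\big(f^2+\tfrac14f^4\big)=O(n\tau_n^2).$$
The average $T=\int\log L_f\ \Pi(df\mid B_n)$ satisfies the same two bounds, because variance is convex. Chebyshev's inequality gives $\mathbb P(T<-n\tau_n^2)=O(1/(n\tau_n^2))$. On the event $\{T\ge-n\tau_n^2\}$, Jensen's inequality and (5) give
$$Z\ge\Pi(B_n)\,e^T\ge e^{-(D+1)n\tau_n^2}.$$

Combining this with (7),
$$\mathbb E\,\Pi(\|f\|>M\epsilon_n\mid\mathcal D_n)\le\mathbb P(A^{\mathsf c})+\mathbb P(T<-n\tau_n^2)+O\big(e^{-Dn\tau_n^2}\big)\to0 .\qquad∎$$

### Remarks

1. The proof works unchanged for any design distribution $Q$ on any measurable space, with norms taken with respect to $Q$.

2. For large $n$, the set $B_n$ contains $\{\|f-f_0\|_\infty<\tau_n\}$. So the variant with supremum-norm prior mass [11, Remark 2.1] is a special case.

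3. The restriction $c<c_*$ costs nothing under ordinary entropy bounds. If $\log N_{nj}\le Kjn\epsilon_n^2$ for a constant $K$, then (3) holds for every $c>0$, with $M_0\ge(K+1)/c$.

## 3. Proof of Theorem 2

This section shows only that Theorem 1 cannot be extended to larger $c$. It is not used in the proof above. The construction uses a mixture of orthogonal spikes and a truncated second moment, both familiar from signal detection [8]. That a prior can defeat the posterior by spreading mass over many rough alternatives is known from [1].

By scaling we may take $\sigma=1$. It suffices to treat $c=\rho^2/2$, since increasing $c$ preserves (3).

**Step 1: a finite Gaussian mixture.** Choose $j_0$ with $(1-\rho)j_0^2>1$. For $j\ge j_0$, suppressing the index $j$, put
$$R=j^2+1,\quad a=\rho j^2+2<R,\quad d=\sqrt{R^2-a^2},\quad N=\lceil e^{a^2/2-3a}\rceil,\quad N'=\lceil je^{d^2}\rceil .$$
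Since $cj^4=(a-2)^2/2$,
$$Ne^{-cj^4}\le e^{-a}+e^{-cj^4}\to0\qquad(j\to\infty).\tag{8}$$
Let $\mathbf e_k$ be the standard basis of $\mathbb R^{N+N'}$, and define
$$V_j=\{a\mathbf e_k+d\mathbf e_{N+k'}:1\le k\le N,\ 1\le k'\le N'\},\qquad C_j=\{R\mathbf e_k:1\le k\le N\}.$$
All these vectors have length $R$. Each point of $V_j$ is at squared distance
$$2R(R-a)=\xi^2j^4-2\rho j^2-2<\xi^2j^4\tag{9}$$
from a point of $C_j$.

For a standard Gaussian vector $G$ in $\mathbb R^{N+N'}$, put
$$X_j=\frac1{|V_j|}\sum_{v\in V_j}e^{v\cdot G-|v|^2/2}=\Big(\frac1N\sum_{k=1}^Ne^{aG_k-a^2/2}\Big)\Big(\frac1{N'}\sum_{k'=1}^{N'}e^{dG_{N+k'}-d^2/2}\Big).$$
The second factor has mean $1$ and variance at most $e^{d^2}/N'\le1/j$.

The first factor is at least the average of the independent variables
$$Y_k=e^{aG_k-a^2/2}\,\mathbf 1\{G_k\le a-4\}.$$
These have mean $q=\Phi(-4)>0$, where $\Phi$ is the standard normal distribution function. They satisfy $0\le Y_k\le Ne^{-a}$, so their average has variance at most $qe^{-a}$. By Chebyshev's inequality,
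$$\mathbb P(X_j>q/2)\to1 .\tag{10}$$

**Step 2: transfer to regression.** Let $\psi_1,\psi_2,\dots$ be bounded orthonormal functions on $[0,1]^p$, and put $f_{v,n}=n^{-1/2}\sum_kv_k\psi_k$. Fix $j$ and let $n\to\infty$. By the multivariate central limit theorem and the law of large numbers, $\log L_{f_{v,n}}$ converges in distribution to $v\cdot G-|v|^2/2$, jointly over $v\in V_j$. Hence $|V_j|^{-1}\sum_{v\in V_j}L_{f_{v,n}}$ converges in distribution to $X_j$.

We choose sample sizes $n_{j_0}<n_{j_0+1}<\cdots$ recursively. Write
$$t_j=j/\sqrt{n_j},\qquad H_j=\{f_{v,n_j}:v\in V_j\cup C_j\},$$
and let $\mu_j$ be the uniform distribution on $\{f_{v,n_j}:v\in V_j\}$. Every function in the block $H_j$ has norm $(j+1/j)t_j$. Take $n_j$ so large that:

* **(a)** all functions in $H_j$ are bounded by $1$ in absolute value;
* **(b)** at sample size $n_j$, $\ \mathbb P\big(\int L_f\,\mu_j(df)>q/2\big)\ge\mathbb P(X_j>q/2)-1/j$;
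* **(c)** if $j>j_0$, then $(j+1/j)t_j<t_{j-1}/2$ and $e^{-cn_jt_{j-1}^2}\sum_{j'<j}|H_{j'}|\le1/j$.

Define
$$\Pi=\sum_{j\ge j_0}\pi_j\mu_j\quad\text{with }\pi_j\propto1/j!,\qquad \mathcal F_n=\bigcup_{j\ge j_0}H_j .$$
For $n_j\le n<n_{j+1}$, set $\epsilon_n=\tau_n=t_j$. Take $m_n=k_n=\eta=\eta'=\delta=\omega=1$.

**Step 3: the hypotheses hold.** Let $n_j\le n<n_{j+1}$ with $j>j_0$. Then $n\tau_n^2\ge j^2$, and $t_j\to0$ by (c). This gives (1). Condition (2) follows from (a), and (4) holds because $\Pi(\mathcal F_n^{\,\mathsf c})=0$.

By (a) and (c), $H_{j+1}\subset B_n$. For large $j$ this gives (5):
$$\Pi(B_n)\ge\pi_{j+1}\ge e^{-Dj^2}\ge e^{-Dn\tau_n^2}.$$

For (3), with $M_0=1$, consider the blocks in three groups.

* Functions in later blocks have norm less than $t_j$. They lie in no shell.
* Functions in earlier blocks have norm at least $2t_{j-1}$. They lie in shells of inner radius greater than $t_{j-1}$, and these shells contain no other functions. Cover each such function by its own ball. By (c), the total contribution to (3) is at most $1/j$.
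* The block $H_j$ is exactly the shell $S_{nj}$. By (9), $N_{nj}\le N$, so it contributes at most $Ne^{-cj^4}$.

By (8), the sum in (3) tends to $0$.

**Step 4: the posterior does not contract.** Fix $M$, and take $n=n_j$ with $j\ge M$. The ball $\{\|f\|\le M\epsilon_n\}$ meets only blocks $H_{j'}$ with $j'>j$. Hence
$$\mathbb E\int_{\|f\|\le M\epsilon_n}L_f\,\Pi(df)\le\sum_{j'>j}\pi_{j'}\le\pi_j/j .$$
By (b) and (10), $Z\ge\pi_jq/2$ with probability tending to $1$. Therefore
$$\mathbb E\,\Pi\big(\|f\|\le M\epsilon_{n_j}\mid\mathcal D_{n_j}\big)\le o(1)+\frac{2}{qj}\to0 .\qquad∎$$
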